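\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathrm{A}}
\newcommand{\ZA}{\mathrm{ZA}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Conj}{\mathrm{Conj}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ptp}{\mathbin{\hat{\otimes}}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[A direct approach to amenability properties of $\ZA(G)$]
{A direct approach to the amenability properties of central Fourier algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alaghmandan and Spronk proved that, for a compact group $G$, each of four
properties of the central Fourier algebra $\ZA(G)$ is equivalent to
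commutativity of the identity component of $G$: the hyper-Tauberian property,
synthesis at points, weak amenability, and the absence of bounded point
derivations. We give a short proof of this theorem, which also recovers their
result that $\ZA(G)$ is amenable when $G$ is virtually abelian. We work with
one representation at a time, and use the fact that the pairs of conjugate
elements in a virtually abelian group form a finite union of cosets.
\end{abstract}

\maketitle

Let $G$ be a compact group, and let $G_e$ be the connected component of its
identity $e$. The class functions in the Fourier algebra $\A(G)$ form a closed
subalgebra
\[
\ZA(G)=\{u\in\A(G):u(gxg^{-1})=u(x)\text{ for all }g,x\text{ in }G\},
\]
known as the {\it central Fourier algebra} of $G$.

\subsection{Motivation and plan}
The main theorem of Alaghmandan and Spronk \cite{AS} says that $G_e$ is abelian
if and only if $\ZA(G)$ is hyper-Tauberian, and gives three more equivalent
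conditions. Our aim is a simpler proof of the full statement, which is
Theorem~\ref{thm:main} below.

Most of the work in \cite{AS} goes into showing that $\ZA(G)$ is
hyper-Tauberian when $G_e$ is abelian. That argument develops spectral theory
and synthesis for fixed-point subalgebras. For virtually abelian $G$, it
realizes $\ZA(G)$ as the fixed points of a finite group acting on a direct sum
of abelian group algebras, and applies a theorem of Rosenthal \cite{rosenthal}
to the summands. It reaches general $G$ through an $\ell^1$-sum over Lie
quotients, an auxiliary norm, and permanence theorems of Samei \cite{samei}.

We replace these steps by two observations. First, the ideal of the diagonal is
generated by the functions $\chi_\pi(x)-\chi_\pi(y)$, and each of these lives on
a single matrix group $\pi(G)$. Hence no passage to a limit of algebras is
needed. Second, if $G$ is virtually abelian, the set of conjugate pairs is a
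finite union of cosets in $G\times G$. We write down a bump function for each
coset, take a product, and average once. Hence no structure theory for $\ZA(G)$
is needed.

Section~\ref{sec:prelim} fixes notation and contains the first observation.
In Section~\ref{sec:nonabelian} we obtain a point derivation, when $G_e$ is not
abelian, by differentiating a sum of sines. Section~\ref{sec:abelian} contains
the second observation and the main theorem. We quote only textbook facts about
compact groups, Fourier algebras and approximate diagonals. The proofs use no
result of \cite{AS} or \cite{samei}, and no theorem on spectral synthesis.

\subsection{History}
Johnson \cite{johnson94} found that $\A(G)$ need not be weakly amenable for
compact $G$. Forrest and Runde \cite{FR} proved that it is weakly amenable when
$G_e$ is abelian, and our use of Lie quotients goes back to their proof. The
converse is due to Plymen \cite{plymen} for compact connected Lie groups, to
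Forrest, Samei and Spronk \cite{FSS} for compact groups, and to Losert
\cite{losert} in general. Reduction to $\SU(2)$ is the method of
\cite{plymen,FSS}, and Section~\ref{sec:nonabelian} is a shortened form of its
application to $\ZA(G)$ in \cite{AS}. For earlier point derivations on algebras
of class functions, see Chilana and Ross \cite{CR} and Ricci \cite{ricci}.

The ingredients of Section~\ref{sec:abelian} also have precedents.
Lemma~\ref{lem:bump} is a form of the classical fact that closed subgroups of
abelian groups are Ditkin sets, and we prove it with the classical trapezoid
functions; see \cite[\S\S2.6, 7.5]{rudin} and \cite{rosenthal}. Taking products
to handle finite unions is standard; see \cite{wik}. The computation in
Lemma~\ref{lem:cosets} is a two-variable version of the description of conjugacy
classes in \cite{AS}. That paper also averages the approximate identities of
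\cite{FKLS}, and points out that amenability of $\ZA(G)$ depends on whether the
diagonal lies in the coset ring of $G\times G$. What we add is the direct route
from these ideas to all parts of the theorem.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Amenability, weak amenability and synthesis}
Let $\cA$ be a unital commutative Banach algebra, and let
$m:\cA\ptp\cA\to\cA$ be multiplication. By Johnson's characterization
\cite{johnson72}, $\cA$ is {\it amenable} if and only if it has a {\it bounded
approximate diagonal}: a bounded net $(d_i)$ in $\cA\ptp\cA$ with $m(d_i)\to1$
and $(u\otimes1-1\otimes u)d_i\to0$ for each $u$ in $\cA$.

The algebra is {\it weakly amenable} \cite{BCD} if every bounded derivation from
$\cA$ into a symmetric Banach $\cA$-module is zero. A {\it point derivation} is
a derivation into $\mathbb{C}$, on which $\cA$ acts through a multiplicative
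functional.

Suppose that $\cA$ and $\cA\ptp\cA$ are semisimple and that $\cA$ is regular on
its spectrum $X$. By ``near $F$'' we mean ``on an open set containing $F$''. A
closed set $F\subseteq X$ is {\it spectral} if each element of $\cA$ which
vanishes on $F$ is a limit of elements which vanish near $F$. As in \cite{AS},
$\cA$ is {\it hyper-Tauberian} if the diagonal of $X\times X$ is spectral for
$\cA\ptp\cA$. This agrees with the original definition by
\cite[Theorem~6]{samei}.

\subsection{The central Fourier algebra}
Haar measures are normalized, and $|V|$ is the measure of a set $V$. We write
$\widehat G$ for the unitary dual of $G$, and $d_\pi$ and $\chi_\pi$ for the
dimension and character of $\pi$ in $\widehat G$. The algebra $\A(G)$ consists
of the functions
\[
u(x)=\sum_{\pi\in\widehat G}d_\pi\Tr\bigl(\hat u(\pi)\pi(x)\bigr)
\quad\text{with}\quad
\norm{u}=\sum_{\pi\in\widehat G}d_\pi\norm{\hat u(\pi)}_1<\infty,
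\]
where $\norm{\cdot}_1$ is the trace norm. It is a Banach algebra under pointwise
multiplication, with the following standard properties; see \cite{eymard} or
\cite[\S34]{HR2}.

\begin{itemize}
\item[(A1)] Left and right translations act continuously by isometries. Hence
$Z_Gu(x)=\int_Gu(gxg^{-1})\,dg$ defines a contraction $Z_G:\A(G)\to\ZA(G)$, and
$Z_G(uv)=(Z_Gu)v$ for $v$ in $\ZA(G)$.
\item[(A2)] For $\xi,\eta$ in $\mathrm{L}^2(G)$, the function
$[\xi,\eta](x)=\int_G\xi(xs)\overline{\eta(s)}\,ds$ belongs to $\A(G)$ and has
norm at most $\norm{\xi}_2\norm{\eta}_2$.
\item[(A3)] The restriction of an element of $\A(G)$ to a closed abelian
subgroup $K$ has an absolutely convergent Fourier series. (Diagonalize each
$\pi|_K$.)
\end{itemize}

By Schur's lemma a class function has scalar Fourier coefficients, so $\ZA(G)$
consists of the functions
\begin{equation}\label{eq:norm}
u=\sum_{\pi\in\widehat G}\alpha_\pi\chi_\pi
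\quad\text{with}\quad
\norm{u}=\sum_{\pi\in\widehat G}d_\pi|\alpha_\pi|<\infty.
\end{equation}
In particular, composition with a continuous surjective homomorphism $G\to Q$
embeds $\ZA(Q)$ isometrically in $\ZA(G)$. The irreducible characters of
$G\times G$ are the functions $\chi_\pi\otimes\chi_\sigma$, so \eqref{eq:norm}
and the formula $\ell^1(S)\ptp\ell^1(S)=\ell^1(S\times S)$ also give
\[
\ZA(G)\ptp\ZA(G)=\ZA(G\times G),\qquad m(w)(x)=w(x,x).
\]

The spectrum of $\ZA(G)$ is the space $\Conj(G)$ of conjugacy classes
\cite[(34.37)]{HR2}, and $Z_G$ transfers regularity from $\A(G)$ to $\ZA(G)$.
We need these two facts only to interpret the definitions above. The map
$G\to\Conj(G)$ is continuous and open, so vanishing near a set can be tested on
the group. The diagonal of $\Conj(G)\times\Conj(G)$ corresponds to the compact
set
\[
\Delta_G=\{(x,gxg^{-1}):x,g\in G\},
\]
which is invariant under conjugation in $G\times G$. Put
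\begin{align*}
\I_G&=\{w\in\ZA(G\times G):w=0\text{ on }\Delta_G\}=\ker m,\\
\I^0_G&=\{w\in\ZA(G\times G):w=0\text{ near }\Delta_G\}.
\end{align*}
Thus $\ZA(G)$ is hyper-Tauberian exactly when $\I_G^0$ is dense in $\I_G$.

\begin{proposition}\label{prop:gen}
The functions $w_\pi=\chi_\pi\otimes1-1\otimes\chi_\pi$, for $\pi$ in
$\widehat G$, generate $\I_G$ as a closed ideal of $\ZA(G\times G)$.
\end{proposition}

\begin{proof}
Each $w_\pi$ lies in $\I_G$. If
$w=\sum\alpha_{\pi\sigma}\,\chi_\pi\otimes\chi_\sigma$ lies in $\I_G$, then
\[
w=w-1\otimes m(w)=\sum_{\pi,\sigma}\alpha_{\pi\sigma}\,w_\pi\,(1\otimes\chi_\sigma),
\]
and the series converges absolutely by \eqref{eq:norm}.
\end{proof}

\section{Groups whose identity component is not abelian}\label{sec:nonabelian}

We recall the structure theorem for compact connected groups
\cite[Theorem~6.5.6]{price}. Such a group is the quotient, by a totally
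disconnected closed central subgroup, of the product of a compact connected
abelian group and a family of simply connected compact simple Lie groups. If the
group is not abelian, the family is not empty. The Lie algebra of any of its
members contains $\mathfrak{su}(2)$, and $\SU(2)$ is connected and simply
connected. So when $G_e$ is not abelian, there is a non-trivial continuous
homomorphism $\varphi:\SU(2)\to G$.

\begin{theorem}\label{thm:der}
If $G_e$ is not abelian, then at some point $x$ of $G$ the algebra $\ZA(G)$ has
a non-zero bounded point derivation, which annihilates every function vanishing
near $x$.
\end{theorem}

\begin{proof}
With $\varphi$ as above, let
$c(\theta)=\varphi(\mathrm{diag}(e^{i\theta},e^{-i\theta}))$. The
$n$-dimensional irreducible character of $\SU(2)$ takes the value
$\sin n\theta/\sin\theta$ at this diagonal matrix. Splitting $\pi\circ\varphi$
into irreducibles, we get for each $\pi$ in $\widehat G$ that
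\[
\chi_\pi(c(\theta))\sin\theta=\sum_j\sin n_j\theta,
\qquad\text{where }\sum_jn_j=d_\pi.
\]
The derivative of this function is bounded by $d_\pi$. Hence, for $u$ in
$\ZA(G)$, termwise differentiation of \eqref{eq:norm} shows that
$u(c(\theta))\sin\theta$ is differentiable, with derivative bounded by
$\norm{u}$. When $\sin\theta\neq0$, it follows that
\[
D_\theta u=(u\circ c)'(\theta)
\quad\text{exists, and}\quad
|D_\theta u|\leq\frac{2\norm{u}}{|\sin\theta|}.
\]
So $D_\theta$ is a bounded point derivation at $c(\theta)$, and it annihilates
the functions which vanish near $c(\theta)$.

If every $D_\theta$ were zero, each $\chi_\pi\circ c$ would be constant, with
value $d_\pi$. Then $\pi\circ c$ would be trivial for all $\pi$, so $c$ would be
trivial. Since every element of $\SU(2)$ is conjugate to a diagonal one,
$\varphi$ would be trivial too, a contradiction.
\end{proof}

\section{Virtually abelian groups and groups whose identity component is abelian}
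\label{sec:abelian}

\subsection{On synthesis for cosets}
The following lemma contains the only estimate we need for the positive results.

\begin{lemma}\label{lem:bump}
Let $K$ be an open abelian subgroup of a compact group $\Gamma$, and let
$C\subseteq\Gamma$ be a left coset of a closed subgroup $H$ of $K$. There is a
net $(f_U)$ in $\A(\Gamma)$, indexed by the open neighbourhoods $U$ of $e$ in
$K$, such that $\norm{f_U}\leq2$, $f_U=1$ near $C$, and $\norm{f_Uw}\to0$ for
every $w$ in $\A(\Gamma)$ which vanishes on $C$.
\end{lemma}

\begin{proof}
By translation we may assume that $C=H$. Given $U$, choose a compact
neighbourhood $V_0\subseteq U$ of $e$, and put $V=V_0H$. By outer regularity
there is an open set $W$ with $V\subseteq W\subseteq UH$ and $|W|\leq4|V|$. Let
\[
f_U=|V|^{-1}[1_W,1_V].
\]
By (A2), $\norm{f_U}\leq(|W|/|V|)^{1/2}\leq2$. The function $f_U$ vanishes off
$K$, and equals $1$ on the open set $\{x:xV\subseteq W\}$, which contains $H$.

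Let $\gamma$ be a character of $K$, extended by zero to $\Gamma$. Since
$\gamma(x)=\gamma(xs)\overline{\gamma(s)}$ for $x,s$ in $K$, we have
$\gamma f_U=|V|^{-1}[\gamma1_W,\gamma1_V]$. If $\gamma'$ is a character which
agrees with $\gamma$ on $H$, then
\[
(\gamma-\gamma')f_U=|V|^{-1}\Bigl([(\gamma-\gamma')1_W,\gamma1_V]
+[\gamma'1_W,(\gamma-\gamma')1_V]\Bigr),
\]
and (A2) yields
\begin{equation}\label{eq:small}
\norm{(\gamma-\gamma')f_U}\leq4\sup_{UH}|\gamma-\gamma'|
=4\sup_U|\gamma-\gamma'|.
\end{equation}

Now let $w$ vanish on $H$. By (A3), $w|_K=\sum c_\gamma\gamma$ with
$\sum|c_\gamma|<\infty$. Sort the characters of $K$ into classes according to
their restrictions to $H$. Fix a representative of each class, and let $\gamma'$
denote the representative of the class of $\gamma$. The sum of the $c_\gamma$
over a class is a Fourier coefficient of $w|_H$, so it is zero. Hence
$w|_K=\sum c_\gamma(\gamma-\gamma')$, and \eqref{eq:small} gives
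\[
\norm{f_Uw}\leq4\sum_\gamma|c_\gamma|\sup_U|\gamma-\gamma'|.
\]
Each supremum is at most $2$ and tends to $0$ as $U$ shrinks. So the sum tends
to $0$.
\end{proof}

\subsection{Virtually abelian groups}
Suppose that $G$ is {\it virtually abelian}, that is, it has an abelian subgroup
of finite index. Taking the closure of this subgroup and intersecting its
finitely many conjugates, we obtain an open normal abelian subgroup $T$.

\begin{lemma}\label{lem:cosets}
The set $\Delta_G$ is a finite union of left cosets of closed subgroups of
$T\times T$.
\end{lemma}

\begin{proof}
Let $L$ be a transversal for $T$ in $G$; it is finite. For $a,b$ in $L$ and
$s,t$ in $T$ we have
\[
\bigl(at,\;(bs)(at)(bs)^{-1}\bigr)=(a,bab^{-1})\,h_{a,b}(s,t),
\]
where $h_{a,b}(s,t)=\bigl(t,\;b(a^{-1}sa)ts^{-1}b^{-1}\bigr)$. Since $T$ is
normal and abelian, $h_{a,b}$ is a continuous endomorphism of $T\times T$, so
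its range is a closed subgroup. Finally, $\Delta_G$ is the union of the cosets
$(a,bab^{-1})\,h_{a,b}(T\times T)$.
\end{proof}

\begin{theorem}\label{thm:va}
If $G$ is virtually abelian, then $\I_G^0$ contains a bounded approximate
identity for $\I_G$. In particular, $\ZA(G)$ is hyper-Tauberian and amenable.
\end{theorem}

\begin{proof}
Write $\Delta_G=C_1\cup\dots\cup C_N$ as in Lemma~\ref{lem:cosets}. Let
$(f_{j,U})$ be the net which Lemma~\ref{lem:bump} provides for $C_j$, with
$\Gamma=G\times G$ and $K=T\times T$. Put
\[
p_U=\prod_{j=1}^N(1-f_{j,U})\quad\text{and}\quad z_U=Z_{G\times G}\,p_U,
\]
so that $\norm{z_U}\leq\norm{p_U}\leq3^N$. The support of $p_U$ misses the
invariant set $\Delta_G$. Hence so does the union of its conjugates, which is a
compact set off which $z_U$ vanishes. Thus $z_U\in\I_G^0$. For $w$ in $\I_G$,
(A1) and the identity $1-p_U=\sum_jf_{j,U}\prod_{k<j}(1-f_{k,U})$ give
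\[
\norm{w-z_Uw}\leq\norm{(1-p_U)w}\leq3^N\sum_{j=1}^N\norm{f_{j,U}\,w}
\longrightarrow0.
\]
So $(z_U)$ is the required approximate identity. It follows that $\I_G^0$ is
dense in $\I_G$, and that $(1-z_U)$ is a bounded approximate diagonal.
\end{proof}

\subsection{The hyper-Tauberian property and weak amenability}
We can now prove the theorem of Alaghmandan and Spronk.

\begin{theorem}\label{thm:main}
Let $G$ be a compact group. The following conditions are equivalent.
\begin{itemize}
\item[\bf(i)] $G_e$ is abelian.
\item[\bf(ii)] $\ZA(G)$ is hyper-Tauberian.
\item[\bf(iii)] Each singleton in $\Conj(G)$ is spectral for $\ZA(G)$.
\item[\bf(iv)] $\ZA(G)$ is weakly amenable.
\item[\bf(v)] Every bounded point derivation on $\ZA(G)$ is zero.
\end{itemize}
\end{theorem}

\begin{proof}
We first show that (i) implies
\begin{equation}\label{eq:key}
w_\pi\in\overline{w_\pi\I_G^0}\qquad\text{for every }\pi\text{ in }\widehat G.
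\end{equation}
The group $Q=\pi(G)$ is a closed group of unitary matrices, so its identity
component is open. That component is $\pi(G_e)$ by \cite[(7.12)]{HR1}, so $Q$ is
virtually abelian. Composition with $\pi\times\pi$ is an isometric homomorphism
$\ZA(Q\times Q)\to\ZA(G\times G)$. It maps $\I_Q^0$ into $\I_G^0$, because
$\pi\times\pi$ maps $\Delta_G$ into $\Delta_Q$, and it sends the element
$\Tr\otimes1-1\otimes\Tr$ of $\I_Q$ to $w_\pi$. Hence \eqref{eq:key} follows
from Theorem~\ref{thm:va} applied to $Q$.

(i)$\Rightarrow$(ii). By \eqref{eq:key}, the closed ideal $\overline{\I_G^0}$
contains every $w_\pi$. By Proposition~\ref{prop:gen} it equals $\I_G$.

(ii)$\Rightarrow$(iii). Fix $y$ in $G$. The map $w\mapsto w(\cdot,y)$ is a
contraction from $\ZA(G)\ptp\ZA(G)$ to $\ZA(G)$, and it sends elements of
$\I_G^0$ to functions vanishing near the class of $y$. If $u$ in $\ZA(G)$
vanishes at $y$, then $u$ is the image of $u\otimes1-1\otimes u$, which lies in
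$\I_G=\overline{\I_G^0}$. So $u$ is a limit of functions vanishing near the
class of $y$.

(iii)$\Rightarrow$(i). If $G_e$ is not abelian, take a point $x$ and a
derivation $D$ as in Theorem~\ref{thm:der}, and choose $u$ with $Du\neq0$. Then
$u-u(x)1$ vanishes at $x$ but is not annihilated by $D$. So it is not a limit of
functions vanishing near $x$, and (iii) fails.

(i)$\Rightarrow$(iv). Let $D:\ZA(G)\to\cX$ be a bounded derivation into a
symmetric Banach module. The Leibniz rule gives $D1=0$ and $1\cdot Du=Du$.
Define a bounded linear map $\Lambda:\ZA(G)\ptp\ZA(G)\to\cX$ by
$\Lambda(u\otimes v)=v\cdot Du$. Checking on elementary tensors, we find
\[
\Lambda(wz)=m(w)\cdot\Lambda(z)+m(z)\cdot\Lambda(w).
\]
So $\Lambda$ annihilates the product of any two elements of $\I_G=\ker m$. By
\eqref{eq:key}, $D\chi_\pi=\Lambda(w_\pi)=0$ for every $\pi$. The characters
span a dense subspace, so $D=0$.

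(iv)$\Rightarrow$(v) is immediate from the definitions, and
(v)$\Rightarrow$(i) follows from Theorem~\ref{thm:der}.
\end{proof}

\section{An open question}

It is conjectured in \cite{AS} that $\ZA(G)$ is amenable only when $G$ is
virtually abelian; see Vuji\v{c}i\'{c} \cite{vujicic} for recent evidence. Our
argument does not decide this. The bound $3^N$ in Theorem~\ref{thm:va} grows
with the index of $T$, and the proof of Theorem~\ref{thm:main} is arranged so
that no bound uniform in $\pi$ is required.

\begin{thebibliography}{99}

\bibitem{AS}
M. Alaghmandan and N. Spronk.
\newblock Amenability properties of the central Fourier algebra of a compact group.
\newblock Illinois J. Math. 60 (2016), no.\ 2, 505--527; {\tt arXiv:1407.6783}.

\bibitem{BCD}
W.G. Bade, P.C. Curtis and H.G. Dales.
\newblock Amenability and weak amenability for Beurling and Lipschitz algebras.
\newblock Proc. London Math. Soc. (3) 55 (1987), 359--377.

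\bibitem{CR}
A.K. Chilana and K.A. Ross.
\newblock Spectral synthesis in hypergroups.
\newblock Pacific J. Math. 76 (1978), 313--328.

\bibitem{eymard}
P. Eymard.
\newblock L'alg\`ebre de Fourier d'un groupe localement compact.
\newblock Bull. Soc. Math. France 92 (1964), 181--236.

\bibitem{FKLS}
B.E. Forrest, E. Kaniuth, A.T. Lau and N. Spronk.
\newblock Ideals with bounded approximate identities in Fourier algebras.
\newblock J. Funct. Anal. 203 (2003), 286--304.

\bibitem{FR}
B.E. Forrest and V. Runde.
\newblock Amenability and weak amenability of the Fourier algebra.
\newblock Math. Z. 250 (2005), 731--744.

\bibitem{FSS}
B.E. Forrest, E. Samei and N. Spronk.
\newblock Weak amenability of Fourier algebras on compact groups.
\newblock Indiana Univ. Math. J. 58 (2009), 1379--1393.

\bibitem{HR1}
E. Hewitt and K.A. Ross.
\newblock Abstract harmonic analysis, Vol. I.
\newblock Springer, 1963.

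\bibitem{HR2}
E. Hewitt and K.A. Ross.
\newblock Abstract harmonic analysis, Vol. II.
\newblock Springer, 1970.

\bibitem{johnson72}
B.E. Johnson.
\newblock Approximate diagonals and cohomology of certain annihilator Banach algebras.
\newblock Amer. J. Math. 94 (1972), 685--698.

\bibitem{johnson94}
B.E. Johnson.
\newblock Non-amenability of the Fourier algebra of a compact group.
\newblock J. London Math. Soc. (2) 50 (1994), 361--374.

\bibitem{losert}
V. Losert.
\newblock On weak amenability of Fourier algebras.
\newblock {\tt arXiv:2305.13955}.

\bibitem{plymen}
R.J. Plymen.
\newblock Fourier algebra of a compact Lie group.
\newblock {\tt arXiv:math/0104018}.

\bibitem{price}
J.F. Price.
\newblock Lie groups and compact groups.
\newblock Cambridge Univ. Press, 1977.

\bibitem{ricci}
F. Ricci.
\newblock Local properties of the central Wiener algebra on the regular set of a compact Lie group.
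\newblock Bull. Sci. Math. (2) 101 (1977), 87--95.

\bibitem{rosenthal}
H.P. Rosenthal.
\newblock On the existence of approximate identities in ideals of group algebras.
\newblock Ark. Mat. 7 (1967), 185--191.

\bibitem{rudin}
W. Rudin.
\newblock Fourier analysis on groups.
\newblock Interscience, 1962.

\bibitem{samei}
E. Samei.
\newblock Hyper-Tauberian algebras and weak amenability of Fig\`a-Talamanca--Herz algebras.
\newblock J. Funct. Anal. 231 (2006), 195--220.

\bibitem{vujicic}
A. Vuji\v{c}i\'{c}.
\newblock The Fourier algebra of certain compact orbit hypergroups.
\newblock {\tt arXiv:2609.35740}.

\bibitem{wik}
I. Wik.
\newblock A strong form of spectral synthesis.
\newblock Ark. Mat. 6 (1965), 55--64.

\end{thebibliography}

\end{document}
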